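\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\one{\mathbf 1}
\DeclareMathOperator{\Lim}{Lim}
\newtheorem{theorem}{Theorem}

\title{Factors disjoint from mixing transformations,\\ by counting.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Parreau proved that a non-mixing automorphism always has a nontrivial
factor disjoint from all mixing automorphisms. We deduce this from the fact
that a large set has far more subsets of size $n$ than of size $n-1$.
\end{abstract}

Let $T$ be an automorphism of a standard probability space $(X,\B,\mu)$,
and write $Tf=f\circ T$. Suppose that the graphs of $T^{k_j}$, where
$|k_j|\to\infty$, converge to a self-joining. Equivalently, $T^{k_j}$
converges weakly on $L^2(\mu)$ to a Markov operator $V$. The \emph{factor
generated} by this self-joining is the smallest $\sigma$-algebra $\A$ making
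all the functions $Vf$ measurable. It is invariant because $V$ commutes
with $T$.

The theorem below is due to Parreau \cite{P}. His two proofs handle the
products $Vf_1\cdots Vf_n$ by induction on $n$, after lifting them to
relatively independent joinings. Farhangi, Moreira and Zelada \cite{FMZ}
generalize the theorem, and also give a proof in which a van der Corput
lemma replaces these joinings. The proof here is a single counting
inequality, (\ref{count}). It needs no auxiliary joining, spectral measure
or van der Corput lemma, and no induction on~$n$.

The underlying principle is that of Pinsker's disjointness theorem, which
Ryzhikov and Thouvenot \cite{RT} extended to entropy along finite sets of
times. Entropy along finite sums occurs in Zhang's characterization of
rigidity (see \cite[\S3.3]{KKW}). Formula (\ref{mix}) is an elementary
instance of the multiple mixing along sums studied by Bergelson and Zelada
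\cite{BZ}, and translating by the sum of the variables is a familiar device
from the hypergraph approach to Szemer\'edi's theorem. No result from these
works is used. The step that appears to be new is to compare sums of $n$
terms on the mixing side with sums of $n-1$ terms on the other.

\vskip 1ex
We need only the first properties of the entropy of finite partitions
\cite[\S4.3]{W}. Entropy is a continuous function of the measures of the
atoms. It is subadditive, and more generally
$H(\bigvee_i\xi_i)\le H(\gamma)+\sum_iH(\xi_i\mid\gamma)$. Refining $\gamma$
does not increase $H(\xi\mid\gamma)$. Finally, $H(\xi\mid\gamma)<H(\xi)$
unless $\xi$ and $\gamma$ are independent.

\begin{theorem}[Parreau]
For every weak limit $V=\lim T^{k_j}$ with $|k_j|\to\infty$, the factor $\A$
is disjoint from all mixing automorphisms. Consequently, if $T$ is not
mixing, it has a nontrivial factor disjoint from all mixing automorphisms.
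\end{theorem}
{\em Proof.\ } The conditional expectation $P$ onto $\A$ commutes with $T$,
hence with $V$, so $V=PV=VP$. Restricting to $\A$ therefore does not change
the image of $V$, and we may assume $\A=\B$.

Let $\eta$ be a joining of $T$ with a mixing system $(Y,\C,\nu,S)$. We
regard sets, partitions and functions on $X$ or $Y$ as defined on
$(X\times Y,\eta)$. Fix $n\ge1$ and finite partitions $\alpha$ of $X$ and
$\xi$ of $Y$, and define a probability on $\alpha^n\times\xi$ by
\[
p(A_1,\dots,A_n,B)=\int_B V\one_{A_1}\cdots V\one_{A_n}\,d\eta .
\]
It is enough to show that, under $p$, the last coordinate is independent of
the $n$-tuple of the others. Indeed, as $n$, $\alpha$ and $\xi$ are
arbitrary, this gives $\int_BF\,d\eta=\nu(B)\int F\,d\mu$ for all $B\in\C$
and all products $F=Vf_1\cdots Vf_n$ with $f_1,\dots,f_n$ real and simple.
These products span a unital algebra of bounded functions which generates
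$\B$, and so is dense in $L^2(\mu)$; hence $\eta=\mu\otimes\nu$. Thus, if
$c$ denotes the conditional entropy under $p$ of the last coordinate given
the others, we must prove that $c\ge H(\xi)$.

Take $N\ge n$ and variables $a_1,\dots,a_N$, each running through the
sequence $(k_j)$. Write $\Lim$ for the iterated limit
$\lim_{a_1}\cdots\lim_{a_N}$, and put $a_E=\sum_{i\in E}a_i$ for
$E\subset\{1,\dots,N\}$. For distinct indices $i_1,\dots,i_n$,
\begin{equation}\label{weak}
\Lim\,\eta\bigl(T^{-a_{i_1}}A_1\cap\dots\cap T^{-a_{i_n}}A_n\cap B\bigr)
=p(A_1,\dots,A_n,B),
\end{equation}
since the limit in $a_{i_r}$ replaces $T^{a_{i_r}}\one_{A_r}$ by its weak
limit $V\one_{A_r}$. Also, for any sets $B_E\in\C$,
\begin{equation}\label{mix}
\Lim\,\nu\Bigl(\bigcap_{E}S^{a_E}B_E\Bigr)=\prod_E\nu(B_E).
\end{equation}
Indeed, the intersection is $C\cap S^{a_N}C'$, where $C$ and $C'$ are
intersections of the same form in $a_1,\dots,a_{N-1}$. By mixing, the limit
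in $a_N$ is $\nu(C)\nu(C')$, and we repeat with $C$ and $C'$.

Now let
\[
\gamma=\bigvee_{|D|=n-1}T^{a_D}\alpha .
\]
If $|E|=n$, then $T^{-a_E}\gamma$ refines $\bigvee_{i\in E}T^{-a_i}\alpha$,
because $a_{E\setminus\{i\}}-a_E=-a_i$. By the invariance of $\eta$,
\begin{equation}\label{count}
\begin{aligned}
H\Bigl(\bigvee_{|E|=n}S^{a_E}\xi\Bigr)
&\le H(\gamma)+\sum_{|E|=n}H\bigl(S^{a_E}\xi\bigm|\gamma\bigr)\\
&\le\binom N{n-1}H(\alpha)
+\sum_{|E|=n}H\Bigl(\xi\Bigm|\bigvee_{i\in E}T^{-a_i}\alpha\Bigr).
\end{aligned}
\end{equation}
Apply $\Lim$. The left side tends to $\binom NnH(\xi)$, by (\ref{mix}) with
$B_E=Y$ for $|E|\ne n$. Each term of the last sum tends to $c$, by
(\ref{weak}). Dividing by $\binom Nn$ gives
\[
H(\xi)\le\frac n{N-n+1}\,H(\alpha)+c,
\]
and letting $N\to\infty$ proves the first assertion.

If $T$ is not mixing, there are $A,A'\in\B$ and $k_j\to\infty$ such that
$\mu(T^{-k_j}A\cap A')$ has a limit other than $\mu(A)\mu(A')$. Since
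$L^2(\mu)$ is separable, a subsequence of $(T^{k_j})$ has a weak limit $V$.
The function $V\one_A$ has integral $\mu(A)$ but is not the constant
$\mu(A)$, so $\A$ is nontrivial.

\null\hfill$\blacksquare$

{\em Variant.\ } The same count can be made with Jensen's inequality in
place of entropy. Fix $A_1,\dots,A_n\in\alpha$ and put
$F=V\one_{A_1}\cdots V\one_{A_n}$. We show that $\int Fg\,d\eta=0$ for every
real simple function $g$ on $Y$ of integral zero.

For a map $\omega$ from the $(n-1)$-subsets of $\{1,\dots,N\}$ to $\alpha$,
let $L(\omega)$ consist of the sets $E=\{i_1<\dots<i_n\}$ such that
$\omega(E\setminus\{i_r\})=A_r$ for all $r$. For $x\in X$, let $\omega_x(D)$
be the atom containing $T^{-a_D}x$. If $t$ is real and $|tg|<1$, then
\[
\prod_{E\in L(\omega_x)}\bigl(1+tg(S^{-a_E}y)\bigr)
\le\sum_\omega\prod_{E\in L(\omega)}\bigl(1+tg(S^{-a_E}y)\bigr).
\]
Take logarithms, integrate against $\eta$, use Jensen's inequality on the
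right, and apply $\Lim$. On the right, the integral of each product tends to
$1$ by (\ref{mix}). On the left, translate the term indexed by $E$ by $a_E$
and use (\ref{weak}). This gives
\[
\binom Nn\int F\log(1+tg)\,d\eta\le\binom N{n-1}\log|\alpha| .
\]
Letting $N\to\infty$, we get $\int F\log(1+tg)\,d\eta\le0$ for all small $t$
of either sign, with equality at $t=0$. So the derivative at $0$, which is
$\int Fg\,d\eta$, vanishes.

\null\hfill$\blacksquare$

\begin{thebibliography}{9}
\bibitem{BZ} V. Bergelson and R. Zelada, \emph{Strongly mixing systems are
almost strongly mixing of all orders}, arXiv:2010.06146.

\bibitem{FMZ} S. Farhangi, J. Moreira and R. Zelada, \emph{Multipliers and
disjointness from mixing}, arXiv:2604.12915.

\bibitem{KKW} A. Kanigowski, A. Katok and D. Wei, \emph{Survey on
entropy-type invariants of sub-exponential growth in dynamical systems},
arXiv:2004.04655.

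\bibitem{P} F. Parreau, \emph{Facteurs disjoints des transformations
m\'elangeantes}, arXiv:2307.01562.

\bibitem{RT} V. V. Ryzhikov and J.-P. Thouvenot, \emph{Quasi-similarity,
entropy and disjointness of ergodic actions}, Funktsional. Anal. i
Prilozhen. \textbf{58} (2024), no.~1, 117--124.

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate
Texts in Mathematics 79, Springer, 1982.
\end{thebibliography}
\end{document}
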